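\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}
\def\cA{{\cal A}} \def\cD{{\cal D}} \def\cH{{\cal H}} \def\cM{{\cal M}}
\def\cO{{\cal O}} \def\cR{{\cal R}} \def\cS{{\cal S}} \def\cU{{\cal U}}
\def\cV{{\cal V}}
\def\bR{{\mathbb R}} \def\bC{{\mathbb C}} \def\bZ{{\mathbb Z}}
\def\al{\alpha} \def\be{\beta} \def\la{\lambda}
\def\om{\omega} \def\Om{\Omega}
\def\ee{{\rm e}} \def\Vp{\overline{V}_+} \def\supp{{\rm supp}\,}
\def\xx{{\boldsymbol x}} \def\yy{{\boldsymbol y}} \def\kk{{\boldsymbol k}}
\def\ul{\underline}

\begin{document}
\title{{\large\bf The Asymptotic Correlation Spectrum\\ of a Wightman Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}
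\maketitle

\noindent
{\small {\bf Abstract:} The asymptotic correlation spectrum is an operator
algebraic counterpart of the wavefront set. Verch bounded it from below by
the wavefront sets of an affiliated Wightman field, and from above by the
cone of the spectrum condition. We prove that in spacetime dimension
$d\ge3$ a single non-trivial field forces the upper bound to be attained at
coinciding points, in every order and for every normal state with finite
energy moments. More generally, we determine the spectrum whenever the
points are pairwise equal or spacelike. For the vacuum in second order we
also determine it at lightlike separation and give optimal bounds at
timelike separation. Neither Lorentz covariance nor a scaling hypothesis is
needed. The main step is to show that a net with a non-trivial Wightman
field cannot have a classical scaling limit.}

\section{Introduction}

Since the work of Radzikowski \cite{Rad} and of Brunetti, Fredenhagen and
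K\"ohler \cite{BFK}, restrictions on wavefront sets have served as a local
substitute for positivity of the energy. Wavefront sets refer to a choice
of fields. To remove that choice, Verch \cite{Ver1} attached to a state
$\om$ on a net of local algebras its asymptotic correlation spectra
$ACS^n(\om)$. His comparison theorem \cite[Thm.\ 5.1]{Ver1} says that
\begin{equation}\label{lower}
 WF(\varphi_n)\subset ACS^n(\om)
\end{equation}
if $\om$ is induced by a vector in the domain of a Wightman field
affiliated to the net and $\varphi_n$ is the corresponding $n$-point
distribution. For a non-trivial field he showed that the left hand side is
non-empty for even $n$ and separating vectors \cite[Cor.\ 5.4]{Ver1},
without identifying any of its directions. On the other side, the covectors
in $ACS^n(\om)$ of a physical state lie in the cone $\cV_n$ which bounds
the momenta of vacuum $n$-point functions \cite[Prop.\ 4.1]{Ver1}.

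These bounds are far apart. Verch expected \eqref{lower} to be a proper
inclusion, because products of observables should enlarge the spectrum, and
left open how large the spectrum is. The later work known to us extends the
definition to curved spacetimes \cite{Ver2}, or bounds wavefront sets from
above for special classes of fields \cite{San}.

We shall show that for $d\ge3$ the presence of one non-trivial field implies
\begin{equation}\label{main}
 \{\kk:(x,\dots,x;\kk)\in ACS^n(\om)\}=\cV_n\backslash\{0\}
 \qquad\mbox{for all $n$ and all $x$}.
\end{equation}
Thus at coinciding points the lower bound \eqref{lower} can be raised until
it meets the upper bound. Our main result, Theorem \ref{T:main}, gives such
a formula for all configurations whose points are pairwise equal or
spacelike. The answer depends neither on the model nor on the state.

The idea is to multiply observables in a scaling limit in the sense of
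Buchholz and Verch \cite{BV1}, where momenta add. The difficulty is that all
scaling limits might be trivial. This happens in examples due to Lutz,
described in \cite{Bu2}, which contain no temperate fields. Scaling limits
have been computed for free fields \cite{BV2}, and the short distance
behaviour of fields has been tied to that of local algebras under a scaling
postulate \cite{Fre} or a phase space condition \cite{BDM}. We know of no
earlier result excluding triviality on the basis of the Wightman axioms
alone. The obstacle is easily described. A field smeared over a region of
size $\la$ can be normalized to have unit variance in the vacuum, but this
variance might come from ever larger values taken with ever smaller
probability. Bounded functions of the field would then tend to constants.
We prove a universal inequality, Theorem \ref{T:trunc}, according to which
such rare values hardly contribute at energies below a fixed multiple of
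$\la^{-1}$.

Section 2 fixes the setting and recalls the upper bound. The inequality
just mentioned is proved in Section 3 and applied to scaling limits in
Section 4. Section 5 contains the main theorem. In Section 6 we treat two
points in arbitrary position and return to the inclusion \eqref{lower}.
Section 7 lists what remains open.

\section{The asymptotic correlation spectrum}

{\it Notation.} Throughout, $d\ge3$ and $s=d-1$. We write $x=(x^0,\vec x)$,
identify $\vec x$ with $(0,\vec x)$, and denote the standard basis by
$e_0,\dots,e_s$. Both $k\cdot x$ and $|x|$ are Euclidean, and
$k^\sharp=(k_0,-\vec k)$. The closed forward lightcone is $\Vp$, and
$\cO_r=\{x:|x^0|+|\vec x|<r\}$. We set
$\widehat f(k)=\int\ee^{-ik\cdot x}f(x)\,dx$ and
$\widetilde f(k)=\widehat f(-k)$. The symbol $O^\infty(\la)$ means
$O(\la^N)$ for every $N$ as $\la\to0$.

\medskip
A {\it theory} is an isotonous net of von Neumann algebras $\cA(\cO)$ on a
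Hilbert space $\cH$, indexed by double cones, with a continuous unitary
group $U(x)=\ee^{iP\cdot x}$ such that $\al_x={\rm Ad}\,U(x)$ maps
$\cA(\cO)$ onto $\cA(\cO+x)$. The $C^*$-algebra generated by the net is
$\cA$. As in \cite[Cor.\ 5.4]{Ver1}, we always assume:
\begin{itemize}
\item[$(L)$] Algebras of spacelike separated regions commute.
\item[$(SC)$] The spectrum of $P$ lies in $\Vp$.
\item[$(V)$] Up to a phase there is exactly one invariant unit vector
$\Om$, and it is cyclic for $\cA$.
\end{itemize}
We write $\om^0$ for the vacuum state and $E(\,\cdot\,)$ for the spectral
projections of $H=P_0$. It is standard that $\cA$ is irreducible, that
$\Om$ is cyclic for the algebra of each wedge \cite{SW,Bor2}, and that
$\bigcap_r\cA(\cO_r+x)=\bC1$ \cite{Wig}.

A {\it testing family at $x$} is a norm bounded family
$A_\la\in\cA(\cO_{\rho\la}+x)$, $0<\la\le1$, for some $\rho>0$. Its weak
limit points for $\la\to0$ are multiples of $1$. Hence, as in \cite{Rob},
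\begin{equation}\label{rob}
 \om(A_\la)-\om^0(A_\la)\to0\qquad\mbox{as }\la\to0
\end{equation}
for every state $\om$ which is {\it locally normal}, i.e.\ normal on each
$\cA(\cO)$.

\begin{Dfn}[\cite{Ver1}]
Let $\om$ be locally normal and $\xx=(x_1,\dots,x_n)$. A non-zero element of
$\bR^{dn}$ lies outside $ACS^n_\xx(\om)$ if it has a neighbourhood $V$, and
there is $h\in\cD(\bR^{dn})$ with $h(0)=1$, such that
\begin{equation}\label{acs}
 \int\ee^{-i\kk\cdot\yy/\la}\,h(\yy)\,
 \om\big(\al_{y_1}(A^{(1)}_\la)\cdots\al_{y_n}(A^{(n)}_\la)\big)\,d\yy
 =O^\infty(\la)
\end{equation}
uniformly in $\kk\in V$, for all testing families $A^{(j)}_\la$ at $x_j$.
The set with fibres $ACS^n_\xx(\om)$ is $ACS^n(\om)$.
\end{Dfn}

The set $ACS^n_\xx(\om)\cup\{0\}$ is closed, and rescaling $\la$ shows that
it is a cone. Put $k^{[j]}=k_j+\dots+k_n$ and
$$
 \cV_n=\{\kk: k^{[1]}=0,\ k^{[j]}\in\Vp\mbox{ for }j=2,\dots,n\}.
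$$
We call $\xx$ {\it acausal} if any two of its entries are equal or spacelike
separated. A {\it cluster} of $\xx$ is a maximal set of indices on which
$x_j$ is constant. For an index set $I$, let $\kk_I$ be the tuple of the
$k_j$, $j\in I$, in their natural order, and let
$$
 \cV_\xx=\{\kk:\kk_I\in\cV_{|I|}\mbox{ for every cluster $I$ of }\xx\}.
$$
A state is called {\it smooth} if it is normal on $B(\cH)$ and has finite
energy moments of all orders. This includes the strongly $C^\infty$ states
of \cite{Ver1}. The following is a variant of Propositions 4.1 and 4.2
there.

\begin{Prop}\label{P:upper}
If $\om$ is smooth, then $ACS^n_\xx(\om)\subset\cV_n$ for all $\xx$, and
$ACS^n_\xx(\om)\subset\cV_\xx$ for acausal $\xx$.
\end{Prop}

\begin{proof}
We begin with an observation that will be used again.

\begin{Lemma}\label{L:supp}
Let $u_\la$ be uniformly bounded continuous functions, and suppose that
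$\la\,\supp\widehat u_\la$ has distance at least $\delta>0$ from $V$ for
small $\la$. Then $\widehat{hu_\la}(k/\la)=O^\infty(\la)$ uniformly in
$k\in V$, for every test-function $h$.
\end{Lemma}
\begin{proof}
Let $\chi$ be smooth, supported in $|q|<\delta$ and equal to 1 near 0.
Replacing $\widehat h(q)$ by $(1-\chi(\la q))\widehat h(q)$ does not change
the expression. The modified $h$ has $L^1$-norm $O^\infty(\la)$.
\end{proof}

Let $E_\la=E([0,\la^{-1/2}])$. The functional $\om(E_\la\,\cdot\,E_\la)$
differs from $\om$ by $O^\infty(\la)$ in norm. After this replacement, the
correlation function in \eqref{acs} contains only frequencies
$k_j=p_j-p_{j+1}$ with $p_1,\dots,p_{n+1}\in\Vp$ and
$|p_1|,|p_{n+1}|\le2\la^{-1/2}$. They lie within distance $4\la^{-1/2}$ of
$\cV_n$. So \eqref{acs} holds near each point outside $\cV_n$, for every
$h$.

Now let $\xx$ be acausal. If $\supp h$ and $\la$ are small, the factors of
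any given cluster $I$ can be commuted to the right end in \eqref{acs}.
Hence, for $\kk\in ACS^n_\xx(\om)$, all sums
$\sum_{i\in I,\,i\ge j}k_i$ lie in $\Vp$. The total sums of the clusters
add up to zero, so each of them vanishes.
\end{proof}

By an {\it affiliated field} we mean, as in \cite[Sec.\ 5]{Ver1}, a
hermitean, translation covariant operator-valued distribution
$f\mapsto\Phi(f)$, $f\in\cD(\bR^d)$, such that the closure of $\Phi(f)$ is
affiliated to $\cA(\cO)$ if $\supp f\subset\cO$. Its domain is dense,
contains $\Om$, and is invariant under the field and the translations. The
field is {\it non-trivial} if some $\Phi(f)$ is not a multiple of 1.

Apart from \eqref{lower}, only two facts about fields will be needed. First,
\begin{equation}\label{real}
 \Phi(f)\Om\in\overline{\{X\Om:X=X^*\in\cA(\cO)\}}
 \qquad\mbox{for real }f\in\cD(\cO).
\end{equation}
Indeed, if $T$ is the closure of $\Phi(f)$ and $T_m=T\,1_{[0,m]}(|T|)$,
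then both $T_m\Om$ and $T_m^*\Om$ tend to $T\Om$. Secondly, by the
Bochner--Schwartz theorem, the vacuum two-point distribution is
$W(x'-x)$ with
\begin{equation}\label{mu}
 W(y)=\int\ee^{ip\cdot y}\,d\mu(p),
\end{equation}
where $\mu$ is a tempered positive measure on $\Vp$. The spectral measure of
$P$ in $\Phi(f)\Om$ is $|\widetilde f|^2\mu$. For a non-trivial field, $\mu$
is not concentrated at 0. Otherwise $\Phi(f)\Om=c_f\Om$, and the closure of
$\Phi(f)$ would equal $c_f1$ on the dense set $\cA(\cO)'\Om$.

\section{On large values of local observables}

In this section $C$ denotes constants depending only on $d$.

\begin{Thm}\label{T:trunc}
There are $c_0\in(0,\frac12]$ and $C_0$, depending only on $d$, with the
following property. For every theory, every $r>0$ and $M\ge3$, and every
$X=X^*\in\cA(\cO_r)$ with $\|X\Om\|\le1$,
\begin{equation}\label{trunc}
 \big\|E([0,c_0/r])\,X\,1_{(M,\infty)}(|X|)\,\Om\big\|
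 \le\frac{C_0}{\sqrt{\log M}}\,.
\end{equation}
\end{Thm}

\noindent{\it Remark.} Rare local events cost energy. In this respect
\eqref{trunc} resembles the Bekenstein-type bound of Longo \cite{Lon}. That
bound concerns states agreeing with the vacuum outside the region, which
the vectors in \eqref{trunc} need not do, and our method is different.

\medskip
We prepare the proof by three lemmas. Call a bounded operator $B$
{\it differentiable} if $x\mapsto\al_x(B)$ is $C^1$ in norm. It then
preserves the domain of $P\cdot v$, and its derivative in the direction $v$
is $\partial_vB=i[P\cdot v,B]$. We write $\partial_0$ for $\partial_{e_0}$.
Fix a smooth probability density $\gamma$ on $\bR^s$ supported in
$1\le|\vec x|\le2$, and put
$$
 m_R(B)=\int\gamma(\vec x)\,\al_{R\vec x}(B)\,d\vec x .
$$
The first lemma is an averaged form of the cluster estimate of Araki, Hepp
and Ruelle \cite{AHR}.

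\begin{Lemma}\label{L:cluster}
For differentiable $A=A^*\in\cA(\cO_\rho)$ and $R>0$,
$$
 \|(m_R(A)-\om^0(A))\Om\|^2\le C\rho^s\|A\|\,\|\partial_0A\|\,R^{1-s}.
$$
\end{Lemma}
\begin{proof}
Put $a=\rho^s\|A\|\,\|\partial_0A\|$, and let $\nu$ be the spectral measure
of $P$ in $A\Om$. For real $f\in\cS(\bR^s)$ and
$B=\int f(\vec x)\al_{\vec x}(A)\,d\vec x$, locality gives
$$
 2\int p_0|\widetilde f(\vec p)|^2\,d\nu=|\om^0([B,\partial_0B])|
 \le Ca\|f\|_2^2 .
$$
Taking $\widetilde f(\vec p)=\ee^{-|\vec p|^2/t^2}$ we obtain
$\int_{|\vec p|\le t}p_0\,d\nu\le Cat^s$. Hence
$\nu\{\vec p=0,\,p_0>0\}=0$ and, since $p_0\ge|\vec p|$,
$\nu\{t/2<|\vec p|\le t\}\le Cat^{s-1}$. By $(V)$, the quantity to be
estimated is
$$
 \int_{p\ne0}|\widetilde\gamma(R\vec p)|^2\,d\nu
 \le Ca\sum_{j\in\bZ}(2^j/R)^{s-1}(1+2^j)^{-s}.
$$
The sum converges because $s\ge2$.
\end{proof}

The next lemma bounds the spatial variation of expectation values by the
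energy. Part (a) is a second order argument of the kind used for passive
states \cite{PW}. For other $L^2$-bounds on expectation values in states of
finite energy, see \cite{Bu1}.

\begin{Lemma}\label{L:energy}
Let $\psi$ be in the domain of $H$.\\[3pt]
(a) For differentiable $B=B^*$ and $v\in\Vp$,
$$
 |\langle\psi,(\partial_vB)\psi\rangle|^2
 \le2\,\|[B,\partial_vB]\|\,\|\psi\|^2\langle\psi,(P\cdot v)\psi\rangle .
$$
(b) Let $A=A^*\in\cA(\cO_4)$ be differentiable, with
$\|[A,\partial_vA]\|\le\kappa|v|$ for all $v$. Then for $R\ge1$
$$
 |\langle\psi,(m_R(A)-m_1(A))\psi\rangle|^2
 \le C\kappa\,(\log R)\,\|\psi\|^2\langle\psi,H\psi\rangle .
$$
\end{Lemma}
\begin{proof}
(a) For real $\tau$ the unitary $\ee^{i\tau B}$ is differentiable, and by
Duhamel's formula
$$
 \ee^{-i\tau B}(P\cdot v)\,\ee^{i\tau B}
 =P\cdot v+\int_0^\tau\ee^{-i\sigma B}(\partial_vB)\,\ee^{i\sigma B}\,d\sigma .
$$
The left hand side is positive. The integrand differs from $\partial_vB$ by
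at most $|\sigma|\,\|[B,\partial_vB]\|$ in norm. Thus
$$
 0\le\langle\psi,(P\cdot v)\psi\rangle
 +\tau\langle\psi,(\partial_vB)\psi\rangle
 +\tfrac12\tau^2\|[B,\partial_vB]\|\,\|\psi\|^2
$$
for all $\tau$, which gives (a).

(b) Let $u(x)=\langle\psi,\al_x(A)\psi\rangle$. Apply (a) to a finite real
combination $B=\sum_jt_j\,\al_{\vec x+9j}(A)$, $j\in\bZ^s$. By locality only
the diagonal terms survive in $[B,\partial_vB]$, so its norm is at most
$\kappa|v|\sum t_j^2$. Since the $t_j$ are arbitrary,
$$
 \sum_j|\partial_vu(\vec x+9j)|^2
 \le2\kappa|v|\,\|\psi\|^2\langle\psi,(P\cdot v)\psi\rangle .
$$
Integrate over $\vec x\in[0,9]^s$ and use $v=e_0\pm e_i$. For the spatial
gradient at time zero this gives
\begin{equation}\label{dirichlet}
 \int|\nabla u(\vec x)|^2\,d\vec x\le C\kappa\|\psi\|^2\langle\psi,H\psi\rangle .
\end{equation}
Let $a(t)$ be the part of this integral over $t\le|\vec x|\le2t$. For
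$t\ge1$,
$$
 \Big|\frac d{dt}\langle\psi,m_t(A)\psi\rangle\Big|
 \le Ct^{-s/2}a(t)^{1/2}\le Ct^{-1}a(t)^{1/2}.
$$
Integrate from 1 to $R$ and apply the Cauchy--Schwarz inequality. Since
$\int_0^\infty a(t)\,dt/t=\log2\int|\nabla u|^2$, the claim follows from
\eqref{dirichlet}.
\end{proof}

To exploit this we need a substitute for a local projection for which
$\kappa$ is small. For $\be\ge1$ let
$$
 g(x)=b\,\max\{\ee^{-\be|x|}-\ee^{-2\be},\,0\},\qquad x\in\bR^d,
$$
with $b$ chosen so that $\int g=1$. The contribution of $|x|\le1/\be$ shows
that $b\le C\be^d$. Consequently $\int|x|g(x)\,dx\le C/\be$.

\begin{Lemma}\label{L:log}
For a projection $Q\in\cA(\cO_1)$ put
$$
 Y=\int g(x)\al_x(Q)\,dx,\qquad A=\be^{-1}\log(1+\ee^\be Y).
$$
Then $A\in\cA(\cO_4)$ is differentiable, $0\le A\le2$, $A\le\ee^\be Y$, and
$$
 \|Y^{1/2}(1-A)\|\le\frac1\be\,,\qquad\|\partial_vA\|\le C|v|,\qquad
 \|[A,\partial_vA]\|\le\frac{C|v|}\be\,.
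$$
\end{Lemma}
\begin{proof}
We have $\supp g\subset\cO_3$ and $0\le Y\le1$. With $S=Y+\ee^{-\be}$ it
holds that $A=1+\be^{-1}\log S$. The assertions without derivatives follow
by functional calculus, since $t^{1/2}|\log t|\le1$ on $(0,2]$.

The function $g$ is Lipschitz, with $|\nabla g|=\be(g+b\,\ee^{-2\be})$
almost everywhere on its support. So $S$ is differentiable, and positivity
of $Q$ gives
$$
 \pm\partial_vS\le|v|\be\,(Y+C\be^d\ee^{-2\be})\le C|v|\be\,S .
$$
Thus $\partial_vS=S^{1/2}KS^{1/2}$ with $\|K\|\le C|v|\be$. We now use a
known formula for the derivative of the logarithm (cf.\ \cite{SBT}). With
the probability density $w(\tau)=\frac\pi2\cosh^{-2}(\pi\tau)$, it reads
$$
 \partial_v\log S=\int_0^\infty\frac{S^{1/2}}{S+t}\,K\,\frac{S^{1/2}}{S+t}\,dt
 =\int w(\tau)\,S^{i\tau}KS^{-i\tau}\,d\tau .
$$
To check the second equality for fixed $K$, one may assume by norm
continuity that $S$ has finite spectrum. Both integrals then multiply the
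block of $K$ between eigenvalues $a,a'$ by $z/\sinh z$, where
$z=\frac12\log(a/a')$.

It follows that $\|\partial_v\log S\|\le\|K\|$. Integration by parts gives
$$
 i[\log S,\partial_v\log S]=-\int w'(\tau)\,S^{i\tau}KS^{-i\tau}\,d\tau,
$$
which has norm at most $\pi\|K\|$. Dividing by $\be$ and $\be^2$,
respectively, yields the last two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:trunc}]
Rescaling the net, we may take $r=1$. Split $(M,\infty)$ into the intervals
$(\ee^\be,\ee^{2\be}]$ with $\be=2^j\log M$, $j\ge0$. For one of them let
$Q$ be the spectral projection of $|X|$, and $T=QX$. Then
$$
 QT=T,\qquad\|T\Om\|\le1,\qquad\|T\|\le\ee^{2\be},\qquad
 \om^0(Q)\le\ee^{-2\be}.
$$
Let $c_0\le\frac12$ be a number to be fixed below. Constants which may
depend on it are written $C'$. Put $Z=(1+H)^{-1}$ and choose
$\phi\in\cD(\bR)$, depending only on $c_0$, such that $F=\phi(Z)$ satisfies
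$E([0,c_0])\le F\le E([0,2c_0])$. Let $\psi=FT\Om$. It suffices to prove
\begin{equation}\label{level}
 \|\psi\|\le C'\be^{-1/2},
\end{equation}
for summation over $j$ then gives \eqref{trunc}.

Take $Y$ and $A$ from Lemma \ref{L:log}. We shall see that, in the vector
$\psi$, the observable $A$ is close to 1 while its distant translates are
close to 0, and that $\psi$ has too little energy for this change. Note that
\begin{equation}\label{slow}
 \|(U(x)-1)\xi\|\le3c_0|x|\,\|\xi\|\qquad\mbox{for }\xi\in F\cH .
\end{equation}

{\it Step 1.} Lemma \ref{L:energy}(a), applied to vectors in the range of
$Z$, bounds the norm of the selfadjoint operator $Z(\partial_0A)Z$ by
$C\be^{-1/2}$. Now $[Z,A]=iZ(\partial_0A)Z$ and
$\|[\ee^{itZ},A]\|\le|t|\,\|[Z,A]\|$. Writing $\phi$ as a Fourier integral,
we find
\begin{equation}\label{comm}
 \|[F,A]\|\le C'\be^{-1/2}.
\end{equation}
The same bound holds for $[F,m_R(A)]$.

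{\it Step 2.} Let $\xi=F(1-A)\psi$, so that $\|\xi\|\le\|\psi\|$ and
$\langle\psi,(1-A)\psi\rangle=\langle Q\xi,T\Om\rangle$. By \eqref{slow},
$\|Q\xi\|\le\|\al_x(Q)\xi\|+2|x|\,\|\xi\|$. Averaging with $g$ gives
$\|Q\xi\|\le\|Y^{1/2}\xi\|+C\be^{-1}\|\psi\|$. Furthermore,
$\|Y^{1/2}\xi\|\le(\|Y^{1/2}(1-A)\|+\|[F,A]\|)\|\psi\|$. Therefore
\begin{equation}\label{near}
 \|\psi\|^2\le\langle\psi,A\psi\rangle+C'\be^{-1/2}\|\psi\| .
\end{equation}

{\it Step 3.} Let $R=\ee^{6\be}$. Then $m_R(A)$ commutes with $T$. Since
$\om^0(A)\le\ee^\be\om^0(Q)\le\ee^{-\be}$, Lemma \ref{L:cluster} gives
$$
 \|m_R(A)T\Om\|\le\om^0(A)+\|T\|\,\|(m_R(A)-\om^0(A))\Om\|
 \le\ee^{-\be}+C\ee^{2\be}R^{-1/2}\le C\ee^{-\be}.
$$
Commuting $F$ past $m_R(A)$ by \eqref{comm}, we obtain
\begin{equation}\label{far}
 \langle\psi,m_R(A)\psi\rangle\le C'\be^{-1/2}\|\psi\| .
\end{equation}

{\it Step 4.} By \eqref{slow},
$|\langle\psi,(A-m_1(A))\psi\rangle|\le Cc_0\|\psi\|^2$. In Lemma
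\ref{L:energy}(b) we have $\kappa\le C/\be$, $\log R=6\be$ and
$\langle\psi,H\psi\rangle\le2c_0\|\psi\|^2$. The factors $\be$ cancel, so
that
\begin{equation}\label{between}
 |\langle\psi,(A-m_R(A))\psi\rangle|\le C\sqrt{c_0}\,\|\psi\|^2 .
\end{equation}
Fix $c_0$ so that the last coefficient is at most $\frac12$. Then
\eqref{near}, \eqref{far} and \eqref{between} yield \eqref{level}.
\end{proof}

\section{Scaling limits in the presence of a field}

We use scaling limits in the form given in \cite[Sec.\ 4]{Ver1}. Let
$\ul\cA$ be the $*$-algebra of those testing families $\ul A=(A_\la)$ at the
origin on which the lifted translations
$(\ul\al_y\ul A)_\la=\al_{\la y}(A_\la)$ act continuously in the norm
$\sup_\la\|A_\la\|$. Smearing any testing family at the origin over
$\ul\al_y$ with a test-function produces an element of $\ul\cA$. Each
ultrafilter $\cU$ on $(0,1]$ converging to 0 defines a state
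$\ul\om(\ul A)=\lim_\cU\om^0(A_\la)$. Its GNS representation
$(\pi,\ul\cH,\ul\Om)$ carries a net of von Neumann algebras and translations
$\ul U(y)=\ee^{i\ul P\cdot y}$, which inherit $(L)$ and $(SC)$ \cite{BV1}.
This is a {\it scaling limit} of the theory.

For a selfadjoint smeared family, $\|\partial_0A_\la\|=O(\la^{-1})$. The
bound of Lemma \ref{L:cluster} for $m_{\la R}(A_\la)$ is then $O(R^{1-s})$
uniformly in $\la$. Hence
\begin{equation}\label{ergodic}
 \int\gamma(\vec x)\,\ul U(R\vec x)\,d\vec x\ \to\
 |\ul\Om\rangle\langle\ul\Om|\qquad\mbox{strongly as }R\to\infty .
\end{equation}
So $(V)$ holds as well, and $\pi$ is irreducible. The scaling limit is
{\it trivial} if $\ul\cH=\bC\ul\Om$, or equivalently if $\pi(\ul\cA)$ is
Abelian. If this happens for every $\cU$, one speaks of a classical scaling
limit. Define
$$
 \theta(r,t)=\sup\{\|E((0,t])X\Om\|:X=X^*\in\cA(\cO_r),\ \|X\Om\|\le1\}.
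$$

\begin{Thm}\label{T:scaling}
(a) If all scaling limits are trivial, then $\theta(r,t)=O^\infty(r)$ for
every $t>0$.\\[3pt]
(b) A theory with a non-trivial affiliated field has a non-trivial scaling
limit.
\end{Thm}
\begin{proof}
Any probability measure $\sigma$ on $\cO_r$ satisfies
\begin{equation}\label{prob}
 |\widetilde\sigma(p)|\ge1-rp_0,\qquad p\in\Vp .
\end{equation}
(a) We first show that $\theta(\la,c_0/\la)\to0$. Let
$X_\la=X_\la^*\in\cA(\cO_\la)$ with $\|X_\la\Om\|\le1$, and put
$A_\la=X_\la1_{[0,M]}(|X_\la|)$. Smear this testing family with a smooth
probability density $f$ supported in $\cO_1$. The result lies in $\ul\cA$,
so triviality of all scaling limits implies
$E((0,\infty))\widetilde f(\la P)A_\la\Om\to0$. By \eqref{prob},
$E((0,c_0/\la])A_\la\Om\to0$. Theorem \ref{T:trunc} now gives
$$
 \limsup_{\la\to0}\|E((0,c_0/\la])X_\la\Om\|\le C_0(\log M)^{-1/2}.
$$
Since $M$ and the $X_\la$ are arbitrary, the claim follows.

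This can be iterated over scales. Fix $N$ and a probability density
$\eta\in\cD((-1,1))$. Choose $K>2$ so large that
$|\widetilde\eta(a)|\le\frac12K^{-N}$ for $a\ge(K-1)c_0$. Then choose
$r_0\le1/(2t)$ such that $\theta(r,c_0/r)\le\frac12K^{-N}$ for $r\le r_0$.
If $r\le r_0$ and $X=X^*\in\cA(\cO_r)$ has $\om^0(X)=0$, then
$$
 X'=\int\eta(\tau)\,\al_{(K-1)r\tau e_0}(X)\,d\tau\ \in\ \cA(\cO_{Kr})
$$
is again selfadjoint with zero mean, and
$X'\Om=\widetilde\eta((K-1)rH)X\Om$. Splitting at the energy $c_0/r$ shows
that $\|X'\Om\|\le K^{-N}\|X\Om\|$.

Repeat this $m$ times, where $K^mr\le r_0<K^{m+1}r$. The resulting vector is
$\widetilde\sigma(P)X\Om$ for a probability measure $\sigma$ on
$\cO_{r_0}$. By \eqref{prob},
$$
 \|E((0,t])X\Om\|\le2\|\widetilde\sigma(P)X\Om\|
 \le2K^{-mN}\|X\Om\|\le2(Kr/r_0)^N\|X\Om\| .
$$
For general $X$, subtracting the mean leaves the left hand side unchanged
and does not increase $\|X\Om\|$. This proves (a).

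(b) With $f$ as above let $f_r(x)=r^{-d}f(x/r)$. Since $\mu$ in \eqref{mu}
is tempered, $\|\Phi(f_r)\Om\|=O(r^{-N})$ for some $N$. On the other hand,
$\|E((0,t])\Phi(f_r)\Om\|^2$ tends to $\mu\{0<p_0\le t\}$, which is positive
for large $t$. By \eqref{real}, $\theta(r,t)$ is then at least a positive
multiple of $r^N$ for small $r$. Now apply (a).
\end{proof}

Next we show that the correlation functions of a non-trivial scaling limit
reach all directions in $\cV_n$. The first two steps of the proof establish
known properties of the energy-momentum spectrum \cite{BB,Bor2}. We include
them in the form needed here.

\begin{Prop}\label{P:fill}
Consider a non-trivial scaling limit, and let $\kk\in\cV_n$ and
$\varepsilon>0$. For every sufficiently large $t$ there are
$\ul A^{(1)},\dots,\ul A^{(n)}\in\ul\cA$ such that the support of the
Fourier transform of
$$
 \yy\mapsto\ul\om\big(\ul\al_{y_1}(\ul A^{(1)})\cdots\ul\al_{y_n}(\ul A^{(n)})\big)
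$$
meets the ball of radius $\varepsilon t$ around $t\kk$.
\end{Prop}
\begin{proof}
We work in the limit theory and omit the underlining. Let $\Sigma$ be the
spectrum of $P$.

{\it $\Sigma$ is additive.} Given $q,q'\in\Sigma$, smearing local operators
yields quasilocal $B,B'$ with momentum transfer arbitrarily close to $q,q'$
and $B\Om\ne0\ne B'\Om$. The vector $B\al_{\vec x}(B')\Om$ has momenta close
to $q+q'$. By $(L)$, its squared norm differs from
$\langle B^*B\Om,U(\vec x)B'^*B'\Om\rangle$ by $o(1)$ as
$|\vec x|\to\infty$. By \eqref{ergodic} it is non-zero for some $\vec x$.
Thus $q+q'\in\Sigma$.

{\it The closed convex cone generated by $\Sigma$ is $\Vp$.} Otherwise there
is $v\notin\Vp$ with $p\cdot v\ge0$ on $\Sigma$. Adding a suitable future
timelike vector, we may assume that $v$ is spacelike and that $p\cdot v>0$
on $\Sigma\backslash\{0\}$. Let $B=B^*\in\cA(\cO_\rho)$ have zero mean, and
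put $G(y)=\langle B\Om,U(y)B\Om\rangle$. As $d\ge3$, there is an open set of
$a$ for which the whole line $a+\bR v$ lies in
$\{y:|\vec y|>|y^0|+2\rho\}$, namely a neighbourhood of a long spatial
vector orthogonal to $\vec v$. For these $a$ we have
$G(a+\tau v)=G(-a-\tau v)$ for all $\tau$. The two sides are Fourier
transforms of finite measures on opposite open half-lines, so they vanish.
Thus $G$ vanishes on an open set. Being the boundary value of a function
analytic in the forward tube, it vanishes identically. So $B\Om=0$ for all
such $B$, and the limit is trivial, contrary to assumption.

Each $k^{[j]}$ can therefore be approximated by finite sums $\sum a_ip_i$
with $a_i\ge0$, $p_i\in\Sigma$, and $\sum\lfloor ta_i\rfloor p_i\in\Sigma$.
Hence there are $q_2,\dots,q_n\in\Sigma$, depending on $t$, with
$|q_j-tk^{[j]}|=o(t)$. Choose test-functions $\chi_j$ supported within
distance 1 of $q_j$ such that $\chi_j(P)\ne0$. By irreducibility every
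non-zero vector is cyclic for the image of $\pi$. So we can choose
$B_n,\dots,B_1$ successively in this image with
$$
 \langle\Om,B_1\chi_2(P)B_2\cdots\chi_n(P)B_n\Om\rangle\ne0 .
$$
The Fourier transform of
$\langle\Om,B_1U(y_2-y_1)B_2\cdots U(y_n-y_{n-1})B_n\Om\rangle$ then has a
point ${\boldsymbol l}$ in its support with $l^{[1]}=0$ and
$l^{[j]}\in\supp\chi_j$ for $j\ge2$. It satisfies
$|{\boldsymbol l}-t\kk|=o(t)$.
\end{proof}

\section{The ACS at acausal configurations}

\begin{Thm}\label{T:main}
Let a theory in $d\ge3$ dimensions satisfy $(L)$, $(SC)$ and $(V)$. Suppose
that it has a non-trivial affiliated field or, more generally, a
non-trivial scaling limit. Then for every smooth state $\om$, every $n$ and
every acausal $\xx\in\bR^{dn}$,
$$
 ACS^n_\xx(\om)=\cV_\xx\backslash\{0\}.
$$
In particular \eqref{main} holds. The inclusion ``$\supset$'' holds for
every locally normal state.
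\end{Thm}

\noindent{\it Remarks.} (i) The statement fails for $d=2$. The momenta of a
chiral current lie on one light ray, so by Lemma \ref{L:supp} no timelike
$k^{[j]}$ occurs for its vacuum.\\[3pt]
(ii) Some condition of non-triviality at short distances is necessary. If
the algebras of all small regions are replaced by $\bC1$, then $(L)$, $(SC)$
and $(V)$ persist, while all asymptotic correlation spectra become empty.

\begin{proof}
In view of Proposition \ref{P:upper}, only ``$\supset$'' has to be shown. By
Theorem \ref{T:scaling} we can fix an ultrafilter $\cU$ with non-trivial
scaling limit. Put $\Gamma=ACS^n_\xx(\om)\cup\{0\}$. Call a bounded function
on $\bR^{dn}$ {\it admissible} if its Fourier transform is supported in the
closed cone $\Gamma$. This property is preserved by averaging over
translates and by bounded pointwise limits of sequences.

Given $\ul A^{(1)},\dots,\ul A^{(n)}\in\ul\cA$, the functions
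$$
 u_\la(\yy)=\om\big(\al_{x_1+\la y_1}(A^{(1)}_\la)\cdots
 \al_{x_n+\la y_n}(A^{(n)}_\la)\big)
$$
are uniformly bounded and equicontinuous. They converge along $\cU$,
uniformly on compact sets, to a function $u$.

This function is admissible. Indeed, take a point outside $\Gamma$, with
open $V$ and $h$ as in \eqref{acs}, and let $f\in\cD(V)$. Integrate
\eqref{acs}, for the testing families $\al_{x_j}(A_\la^{(j)})$, against
$f(\kk)$ and substitute $\la\yy$ for $\yy$. The result is
$$
 \la^{dn}\int\widehat f(\yy)\,h(\la\yy)\,u_\la(\yy)\,d\yy=O^\infty(\la).
$$
Dividing by $\la^{dn}$ and passing to the limit, we get $\int\widehat fu=0$.
So $\widehat u$ vanishes on $V$.

We now separate the clusters $I_1,\dots,I_m$ of $\xx$. Let
$B^{(a)}_\la(\yy)$ be the ordered product of the
$\al_{x_j+\la y_j}(A^{(j)}_\la)$ with $j\in I_a$, and set
$$
 v_a(\yy)=\lim_\cU\om\big(B^{(1)}_\la(\yy)\cdots B^{(a)}_\la(\yy)\big),\qquad
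 w_a(\yy)=\lim_\cU\om^0\big(B^{(a)}_\la(\yy)\big).
$$
Here $v_0=1$, and $v_m=u$ by locality. The function $w_a$ is a vacuum
correlation function of the scaling limit in the variables $y_j$,
$j\in I_a$.

Shift all these variables by $R\vec z$ and average with $\gamma(\vec z)$.
This replaces $B^{(a)}_\la$ by $m_{\la R}(B^{(a)}_\la)$. For fixed $\yy$ let
$D_\la=m_{\la R}(B^{(a)}_\la(\yy))-w_a(\yy)1$, which is a testing family.
By the Cauchy--Schwarz inequality and \eqref{rob}, the averaged $v_a$
differs from $v_{a-1}w_a$ by at most a fixed multiple of
$$
 \lim_\cU\om(D_\la^*D_\la)^{1/2}=\lim_\cU\om^0(D_\la^*D_\la)^{1/2}.
$$
This tends to 0 as $R\to\infty$, by \eqref{ergodic}. Consequently, if
$v_aw_{a+1}\cdots w_m$ is admissible, so is $v_{a-1}w_a\cdots w_m$. Starting
from $a=m$, we conclude that $w_1\cdots w_m$ is admissible.

This product is a tensor product, so the support of its Fourier transform
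is the product of the supports of the factors. Given $\kk\in\cV_\xx$ and
$\varepsilon>0$, apply Proposition \ref{P:fill} to each $\kk_{I_a}$ with a
common $t$. For a suitable choice of the $\ul A^{(j)}$, the support then
contains a point within distance $m\varepsilon t$ of $t\kk$, and this point
lies in $\Gamma$. Since $\Gamma$ is a closed cone and $\varepsilon$ is
arbitrary, $\kk\in\Gamma$.
\end{proof}

By \cite[Thm.\ 4.4(b)]{Ver1}, scaling limits are Abelian if
$ACS^2_{(x,x)}(\om)$ is empty. Under our standing assumptions, one missing
direction in any order is enough.

\begin{Cor}
Suppose that $ACS^n_{(x,\dots,x)}(\om)$ omits one element of
$\cV_n\backslash\{0\}$, for some $n$, some $x$ and some locally normal
$\om$. Then all scaling limits and all affiliated fields are trivial.
\end{Cor}

\section{Causal separations and comparison with wavefront sets}

For $y\ne0$ let
$$
 \cR_y=\{(-k,k):k\in\Vp\backslash\{0\},\ y\in\bR k^\sharp\}.
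$$
This set is empty for spacelike $y$, and is a single ray otherwise.

\begin{Thm}\label{T:two}
Let $y=x'-x\ne0$.\\[3pt]
(a) In every theory, $ACS^2_{(x,x')}(\om^0)\subset\cR_y$.\\[3pt]
(b) If there is a non-trivial affiliated field and $y$ is lightlike,
equality holds.
\end{Thm}
\begin{proof}
(a) We need a fact familiar from the Jost--Lehmann--Dyson representation
(cf.\ \cite{AHR,Bor2}).

\begin{Lemma}\label{L:jld}
Let $A,B\in\cA(\cO_r)$, and let $G$ be a bounded Borel function of
$P\cdot P^\sharp$. Then
$\langle\Om,AGU(z)B\Om\rangle=\langle\Om,BGU(-z)A\Om\rangle$ for
$|\vec z|>|z^0|+2r$.
\end{Lemma}
\begin{proof}
We may assume $G=G^*$. There is a wedge algebra $\cM$ with $A\in\cM$ and
$B'=\al_z(B)\in\cM'$. By Borchers' theorem \cite{Bor1}, the modular group
and conjugation of $(\cM,\Om)$ act on the translations as the boosts and the
reflection of the wedge. Hence $G$ commutes with the Tomita operator
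$S_\cM$, and
$$
 \langle\Om,AGB'\Om\rangle=\langle S_\cM GA\Om,B'\Om\rangle
 =\langle S_\cM^*B'\Om,GA\Om\rangle=\langle\Om,B'GA\Om\rangle .
$$
\end{proof}

By Proposition \ref{P:upper} it remains to exclude $(-k,k)$ with
$0\ne k\in\Vp$ and $y\notin\bR k^\sharp$. In this case $y-\tau k^\sharp$ is
spacelike for some real $\tau$. For timelike $k$, take the Minkowski
orthogonal projection. For lightlike $k$, the Minkowski square of
$y-\tau k^\sharp$ is affine in $\tau$, and if it is constant, then $y$ is
itself spacelike.

Let $\chi$ be a test-function equal to 1 near $k$ and supported in a small
ball around $k$ within $\{p_0>0\}$. Let $A_\la,B_\la\in\cA(\cO_{\rho\la})$
be testing families. Lemma \ref{L:supp} disposes of the contribution of
$1-\chi(\la P)$ to \eqref{acs}. So it suffices to show that
$$
 u_\la(z)=\langle\Om,A_\la\chi(\la P)U(z)B_\la\Om\rangle=O^\infty(\la)
$$
uniformly in a neighbourhood of $y$ which does not depend on the families.
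Let $\Delta_\la(z)$ be the difference of the two sides in Lemma \ref{L:jld}
for $A_\la$, $B_\la$ and $G=\exp(i\tau\la P\cdot P^\sharp/2)$. Then
$u_\la=K_\la*\Delta_\la$, where
$$
 K_\la(z)=(2\pi\la)^{-d}\int
 \ee^{i(q\cdot z-\tau q\cdot q^\sharp/2)/\la}\chi(q)\,dq .
$$
The phase is stationary only for $z=\tau q^\sharp$. By integration by
parts, the $L^1$-norm of $K_\la$ outside any neighbourhood $N$ of
$\tau(\supp\chi)^\sharp$ is $O^\infty(\la)$. If $\supp\chi$ and $N$ are
small and $z$ is near $y$, then $z-N$ lies in a fixed compact set of
spacelike vectors. There $\Delta_\la$ vanishes for small $\la$. Since
$\Delta_\la$ is uniformly bounded, (a) follows.

\medskip
(b) Write $y=t_0\ell$ with $\ell=k^\sharp$, $k=(1,\vec n)$, $|\vec n|=1$. By
\eqref{lower} it is enough to prove $(y,k)\in WF(W)$, with $W$ as in
\eqref{mu}. Suppose not. For $\chi\ge0$ as above, with sufficiently small
support,
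$$
 F_\la(t)=\int\ee^{itp\cdot\ell}\chi(\la p)\,d\mu(p)
$$
is then $O^\infty(\la)$ uniformly for $t$ near $t_0$. To see this, split
$W=hW+(1-h)W$ with a test-function $h$ of small support equal to 1 near $y$.
The first part is controlled by the definition of the wavefront set, and
the second by rapid decay of the convolution kernel of $\chi(\la p)$.

In the upper half-plane $F_\la$ is analytic and bounded by a power of
$\la^{-1}$. The two-constants theorem therefore gives
$$
 F_\la(i)=\int\ee^{-p\cdot\ell}\chi(\la p)\,d\mu(p)=O^\infty(\la).
$$
On a slab $\{p\in\Vp:p\cdot\ell\le b\}$ we have $p/p_0\to k$ as
$p_0\to\infty$. So for some $\delta>0$ and all small $\la$, the function
$\chi(\la p)$ equals 1 on the part $1\le\la p_0\le1+\delta$ of the slab.
Summing over $\la=(1+\delta)^{-j}$, we see that every slab has finite
$\mu$-measure.

By \eqref{real} and $(L)$, the distribution $\Delta(z)=W(z)-W(-z)$ vanishes
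for spacelike $z$. Let $f\in\cS(\bR)$ be such that $\widetilde f\ge0$ has
compact support in $(0,\infty)$. Then
$$
 \Delta_f(z)=\int f(t)\Delta(z+t\ell)\,dt
 =\int\ee^{ip\cdot z}\widetilde f(p\cdot\ell)\,d\mu(p)
$$
is a continuous function. Let $\vec a\ne0$ be orthogonal to $\vec n$, and
mollify $\Delta$ with a kernel supported in a ball of radius $\varepsilon$.
For small $\varepsilon$ the result vanishes at $\vec a+t\ell$ if
$|t|\le\varepsilon^{-1/2}$. For all $t$ it is
$O(\varepsilon^{-N}(1+|t|)^N)$ there, with some fixed $N$. Since $f$ decays
rapidly, the limit $\varepsilon\to0$ gives $\Delta_f(\vec a)=0$. Letting
$\vec a\to0$, we get $\int\widetilde f(p\cdot\ell)\,d\mu=0$.

Thus $\mu$ is concentrated on the ray through $k$, and $\Delta$ is invariant
under translations by the vectors $\vec a$. These move any bounded set into
the spacelike region, so $\Delta=0$. This means that $\mu$ is even, hence
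concentrated at 0, which contradicts the non-triviality of the field.
\end{proof}

\noindent{\it Remarks.} (i) At timelike $y$ the fibre is either empty or
$\cR_y$, and both cases occur. For the free massless scalar field in $d=4$
it is always empty, by timelike commutativity \cite[Cor.\ 4.3]{Ver1}. For
the generalized free field with unit weights at the masses $m_j=2^j$,
$j\ge1$, it is never empty. Indeed, inside the forward lightcone, as a
distribution in the proper time $t$, one has
$W=\sum_jm_j^{d-2}\ee^{im_jt}a(m_jt)$. By the asymptotics of Hankel
functions, $a$ is a symbol with $a(v)\sim cv^{-(d-1)/2}$, $c\ne0$. For
non-zero $0\le h\in\cD((0,\infty))$, the $j$-th term contributes an amount
of exact order $m_j^{(d-3)/2}$ to $\widehat{hW}(m_j)$. The other terms
together contribute $O^\infty(m_j^{-1})$, by integration by parts. So $W$ is
singular at all timelike points, and \eqref{lower} applies. Hence the bounds
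for $ACS^2(\om^0)$ in Theorems \ref{T:main} and \ref{T:two} cannot be
improved in general.\\[3pt]
(ii) If a non-trivial field satisfies a Klein--Gordon equation, then
\eqref{lower} is a proper inclusion for every $n\ge2$ and every vector state
in its domain. By microlocal ellipticity \cite[Thm.\ 8.3.1]{Hor}, each $k_j$
occurring in $WF(\varphi_n)$ is lightlike or zero. By Theorem \ref{T:main},
however, $(-k,k,0,\dots,0)$ with $k$ future timelike lies in
$ACS^n_{(x,\dots,x)}(\om)$.\\[3pt]
(iii) The inclusion is not always proper. The Wick square of the free
massless field in $d=4$ is affiliated to the free net \cite{LS}, and its
measure $\mu$ is a multiple of Lebesgue measure on $\Vp$. By homogeneity
\cite[Thm.\ 8.1.8]{Hor}, the fibre of $WF(W)$ at 0 is $\Vp\backslash\{0\}$.
Together with the proof of Theorem \ref{T:two}(b) and Remark (i), this gives
$WF(\varphi_2)=ACS^2(\om^0)$.

\section{Summary and outlook}

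In three or more dimensions, one non-trivial Wightman field fixes the
asymptotic correlation spectra of all smooth states at all acausal
configurations. They are as large as locality and the spectrum condition
permit. For the vacuum in second order, the only model dependent datum is
the set of timelike separations with non-empty fibre.

Three questions are not settled here. The first is whether a non-empty
asymptotic correlation spectrum already implies \eqref{main}, in the absence
of fields. Our proof needs correlations of order one along some sequence of
scales, whereas the definition also detects polynomially small ones. The
second concerns $n\ge3$ at lightlike separations, where one may ask whether
all configurations given by the lightlike graphs of \cite{BFK,San} must
occur. The third is the case of non-chiral fields in $d=2$, where the proofs
of Lemmas \ref{L:cluster} and \ref{L:energy}(b) break down.

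\end{document}
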